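\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\G}{\Gamma}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\C}{\bb{C}}
\newcommand{\Q}{\bb{Q}}
\newcommand{\Z}{\bb{Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\h}{\bb{H}}
\newcommand{\m}{\mc{M}}
\newcommand{\HH}{\mc{H}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\eqr}[1]{(\ref{eq:#1})}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Accessory parameters and denominators]{Accessory parameters and denominators of vector-valued modular forms}
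\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that if only finitely many primes occur in the denominators of a vector-valued modular form for an irreducible representation of the modular group, then the representation has finite image. We prove that, in every dimension, this holds for all but at most one choice of the accessory parameters. More generally, a vector bundle on a projective curve carries at most one connection whose solutions have finitely many primes in their denominators. Thus B\'ezivin's converse to Eisenstein's theorem has at most one exception on each bundle, and for several classes of bundles we show that it has none. The proofs rest on a $p$-adic maximum principle, which requires bounded denominators at a single prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A classical theorem of Eisenstein asserts that only finitely many primes occur in the denominators of an algebraic power series. Since a modular function for a finite index subgroup of $\G=SL_2(\Z)$ is algebraic over $\C(j)$, the same is true of the Fourier expansion of a modular form for such a group, whenever its coefficients are algebraic numbers \cite{ASD}. Let us call a series \emph{almost bounded} if its coefficients lie in $\mc{O}_K[1/M]$, for some number field $K$ and integer $M\geq1$. For congruence subgroups one has the stronger property that the denominators are bounded.

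The converse statements matter because a series often comes to us as the solution of a differential equation, with no group attached. For example, the graded characters of a rational conformal field theory have integer coefficients and form a vector-valued modular function \cite{Zhu}, and one would like to recognize its representation from these coefficients. For bounded denominators this has been achieved. After work in dimensions two and three \cite{Mason,FM,Marks}, Calegari, Dimitrov and Tang \cite{CDT} proved that bounded denominators force invariance under a congruence subgroup, provided $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts with finite order.

The corresponding characterization of finite image is not known. Fricke's integral $u=\int\eta^4\,dq/q$, recalled in \cite{Marks}, shows what to expect: the vector $(u,1)^t$ transforms under a representation with infinite image, and infinitely many primes divide its denominators.
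\begin{conj}\label{conj:vvmf}
Let $\rho$ be an irreducible representation of $\G$, with $\rho(T)$ of finite order. If $\rho$ admits a nonzero vector-valued modular form with almost bounded components, then $\rho$ has finite image.
\end{conj}
This is the modular case of a conjecture attributed to B\'ezivin \cite{Bez}, which would follow in turn from Grothendieck's $p$-curvature conjecture (see \cite{LL} for a recent discussion).
\begin{conj}\label{conj:bez}
A linear differential equation on a curve over $\Qb$, which has a basis of almost bounded solutions at an ordinary point, has finite monodromy.
\end{conj}
Such an equation has regular singularities and finite local monodromy \cite[sec 13]{Katz70}. After passing to a cover, it therefore becomes a connection without poles on a vector bundle over a projective curve, and we call this connection almost bounded as well.

These conjectures are known where Grothendieck's is. This includes Gauss--Manin connections \cite{Katz72}, virtually solvable monodromy \cite{CC,Andre,Bost}, rigid local systems \cite{Katz96} and the privileged local systems of \cite{EG}. Irreducible representations of $\G$ of dimension at most five are rigid, and in dimension two one even knows which primes occur \cite{FGM}. From dimension six on, however, the eigenvalues of the generators no longer determine the representation. The differential equations acquire accessory parameters, and the Fourier coefficients have no known closed form. Our purpose is to control these parameters.

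Let $v$ be a finite place of $\Qb$. We call $\rho$ \emph{$v$-bounded} if some equivalent representation admits a vector-valued modular form whose components are linearly independent, with Fourier coefficients that lie in a number field and are bounded at $v$. (For irreducible $\rho$, every nonzero form has independent components.) Write $\HH(\rho)=\bigoplus_k\HH(k,\rho)$ for the module of holomorphic forms over $\m=\C[E_4,E_6]$, and $\ord F$ for the least exponent of $q$ occurring in $F$. We say that $\rho$ and $\rho'$ lie in the same \emph{accessory family} if there is an $\m$-linear isomorphism $\HH(\rho)\cong\HH(\rho')$ preserving weights and orders. We prove
\begin{thm}\label{thm:main}
Let $\rho,\rho'$ be representations of $\G$, of any dimension, which are trivial on $T^N$. Suppose that both are $v$-bounded for one place $v\nmid N$.
\begin{enumerate}
\item Every nonzero $F\in\HH(k,\rho)$ satisfies $\ord F\leq k/12$, with equality only if $F/\eta^{2k}$ is constant.
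\item Every $\m$-linear map $\HH(\rho)\to\HH(\rho')$ which preserves weights and does not decrease orders is multiplication by a constant matrix intertwining $\rho$ and $\rho'$.
\end{enumerate}
In particular, an accessory family contains at most one $v$-bounded representation, and at most one counterexample to conjecture \ref{conj:vvmf}, up to equivalence.
\end{thm}
No bound on $K$ or $M$ is imposed in the last assertion. The families are also large. That of an irreducible $v$-bounded $\rho$ of dimension $m$ is an affine space of dimension
\begin{equation}\label{eq:d}
d(\rho)=1+\tfrac12\left(m^2-z_S-z_{ST}-z_T\right),
\end{equation}
where $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $z_\gamma$ is the dimension of the centralizer of $\rho(\gamma)$. This is half the dimension of the variety of all classes of irreducible representations with the same local monodromy, and is typically about $m^2/12$.

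The method applies to every curve.
\begin{thm}\label{thm:curves}
Let $X$ be a smooth projective curve over $\Qb$, and $E$ a vector bundle on $X_\C$. Then at most one connection on $E$ is almost bounded. Moreover, conjecture \ref{conj:bez} holds for all connections on $E$ in each of the following cases:
\begin{enumerate}
\item $E$ is not semistable of degree zero.
\item On some finite \'etale cover of $X$, the bundle $E$ becomes an iterated extension of line bundles of degree zero.
\item $E$ underlies the pullback of an irreducible rigid local system along a Galois cover $X\to\bb{P}^1$ which is defined over $\Qb$ and kills the local monodromy.
\end{enumerate}
\end{thm}

The analysis in \cite{Marks} is based on monic modular differential equations
\begin{equation}\label{eq:monic}
D_k^mf+M_4D_k^{m-2}f+\cdots+M_{2m}f=0,\qquad k\in\Z,\quad M_j\in\m_j.
\end{equation}
That article finds unbounded denominators, for $m=3$, at primes dividing the level. For large $m$ we find them at every other prime.
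\begin{thm}\label{thm:monic}
Suppose that the $M_j$ in \eqr{monic} have algebraic Fourier coefficients, and that the indicial roots $r_1,\dots,r_m$ are distinct elements of $[0,1)\cap\frac1N\Z$. Let $F$ be the vector of solutions $q^{r_i}(1+O(q))$.
\begin{enumerate}
\item If $m\geq7$, or if $m=6$ and $k\neq1$, then $F$ is unbounded at every finite place $v\nmid N$.
\item If $m=6$ and $k=1$, then for given $r_i$ and $v\nmid N$ there is at most one equation for which $F$ is bounded at $v$. For given $r_i$ there is also at most one equation for which $F$ is almost bounded, and it has rational coefficients.
\end{enumerate}
\end{thm}

We do not prove the conjectures in full, since in general one candidate in each family survives. Our arguments also use more than the vanishing of $p$-curvatures, so they do not give the same conclusions for Grothendieck's conjecture.

The model for these results is the theorem of Narasimhan and Seshadri \cite{NS}, by which a unitary connection is determined by its bundle. A different $p$-adic analogue, attaching $p$-adic representations to bundles, is due to Deninger and Werner \cite{DW}. The characteristic $p$ input, proposition \ref{prop:charp} below, is essentially known: it combines the Frobenius descent of Katz and Gieseker \cite{Gie} with a pigeonhole argument going back to Lange and Stuhler \cite{LS} (see also \cite{BK,EM}). What we add is its lift to characteristic zero and the consequences for denominators. For one-dimensional representations of congruence subgroups, a constancy theorem like theorem \ref{thm:main}(1) was obtained from integrality at almost all primes by Kohnen and Mason \cite{KoM}.

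Section \ref{sec:background} translates vector-valued modular forms into the language of bundles. Section \ref{sec:bounded} establishes the maximum principle, and section \ref{sec:main} deduces the three theorems above. In section \ref{sec:finite} we verify \eqr{d}, and prove conjecture \ref{conj:vvmf} without exception in the family of any irreducible finite image representation.

\section{Background}\label{sec:background}
Let $\h$ be the upper half-plane, $q=e^{2\pi i\tau}$ and $\Delta=\eta^{24}$. The modular derivative is $D_k=q\frac{d}{dq}-\frac{k}{12}E_2$, and $D_k^n=D_{k+2n-2}\circ\cdots\circ D_k$. Let $\rho:\G\to GL_m(\C)$ satisfy $\rho(T)^N=1$. Then $\HH(k,\rho)$ consists of the holomorphic maps $F:\h\to\C^m$ which are bounded as $\operatorname{Im}\tau\to\infty$ and satisfy
$$F(\gamma\tau)=(c\tau+d)^k\rho(\gamma)F(\tau),\qquad\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\G.$$
Their components are power series in $q^{1/N}$. We regard forms for $\Hom(\rho,\rho')=\rho'\otimes\rho^\vee$ as matrices. By \cite[thm 1]{MM}, $\HH(\rho)$ is a free graded $\m$-module of rank $m$.

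We may always replace $N$ by a multiple prime to $v$, so assume $N\geq3$. Then $\G(N)$ acts freely on $\h$, and its cusp stabilizers are generated by conjugates of $T^N$. Hence $\rho|_{\G(N)}$ factors through the fundamental group of the compact curve $X(N)$, and defines a bundle with connection $E_\rho$ on it. Sections of $E_\rho$ are vectors transforming under $\rho|_{\G(N)}$ in weight zero, the connection is differentiation, and the horizontal sections are the constant ones. The finite group $G=\G/\G(N)$ acts on $E_\rho$ and on the ample line bundle $\omega$ of weight one forms, and
\begin{equation}\label{eq:sections}
\HH(k,\rho)=H^0(X(N),E_\rho\otimes\omega^k)^G.
\end{equation}

\begin{lem}\label{lem:maps}
The $\m$-linear maps $\psi:\HH(\rho)\to\HH(\rho')$ which preserve weights and do not decrease orders are exactly the maps $F\mapsto\Phi F$ with $\Phi\in\HH(0,\Hom(\rho,\rho'))$.
\end{lem}
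\begin{proof}
Each $\Phi$ clearly gives such a map. For the converse, choose a basis $e_i$ of common eigenvectors of $\rho(T)$ and $\rho(-I)$. Write $\rho(T)=e^{2\pi iR}$ with $R=\diag(r_i)$ and $0\leq r_i<1$.

Let $Z$ be a $G$-stable effective divisor on $X(N)$. For large $k$ every section of $E_\rho\otimes\omega^k$ over $Z$ extends to $X(N)$, and by averaging the same is true of invariant sections. We use this twice. First let $Z$ be the orbit of a point $\tau\in\h$. The stabilizer of $\tau$ in $\G$ is finite cyclic, and $\gamma\mapsto c\tau+d$ is a faithful character of it. So each of its eigenvectors in $\C^m$ is the value at $\tau$ of a form of suitable weight, and these values span $\C^m$. Next let $Z$ be $N$ times the divisor of cusps. This gives forms $P_i=q^{r_i}e_i+O(q)$.

Let $\mathbf F$ be the matrix whose columns are a homogeneous basis of $\HH(\rho)$. By the first observation it is invertible at every $\tau$. Thus $\Phi=\psi(\mathbf F)\mathbf F^{-1}$ is holomorphic on $\h$, transforms in weight zero, and satisfies $\psi(F)=\Phi F$ for all $F$. Finally, let $\mathbf P$ have columns $P_i$. As $\operatorname{Im}\tau\to\infty$ we have $\mathbf Pq^{-R}\to I$, while $\Phi\mathbf Pq^{-R}$ stays bounded because $\ord\psi(P_i)\geq r_i$. So $\Phi$ is bounded.
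\end{proof}

We shall need to descend connections to number fields.
\begin{lem}\label{lem:descent}
Let $X$ be a smooth projective curve over $\Qb$, and $E$ a bundle with connection on $X_\C$. If $E$ has a meromorphic frame whose connection matrix is defined over $\Qb$, then the bundle, connection and frame are defined over a number field.
\end{lem}
\begin{proof}
Choose a number field $K$ over which $X$, the matrix and each of its poles are defined. At every point, the completed stalk of $E$ is spanned by the formal horizontal sections. Away from the poles it is therefore spanned by the frame. At a pole with parameter $z\in K(X)$, the horizontal sections form an $m$-dimensional subspace of $\C((z))^m$. This subspace is preserved when a $K$-linear projection $\C\to K$ is applied to all coefficients, so its reduced echelon basis lies in $K((z))^m$. These bases define the required model.
\end{proof}

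Next we recall divided derivatives. Let $L$ be a finite extension of $\Q_p$, with ring of integers $\oo$, uniformizer $\varpi$, and residue field $\kappa$ of order $Q$. Let $\mc X$ be a smooth projective curve over $\oo$ with geometrically connected fibers. A subscript $n$ denotes reduction modulo $\varpi^n$. The sheaf $\mc D$ of differential operators on $\mc X/\oo$ has, for any local \'etale coordinate $z$, the basis
$$\partial^{[j]}=\frac1{j!}\frac{d^j}{dz^j},\qquad j\geq0.$$
It acts on any bundle with connection on $\mc X_L$. A section of a $\mc D$-module will be called \emph{constant} if it is killed by all $\partial^{[j]}$ with $j\geq1$.

We use two standard facts about the special fiber $\mc X_1$. Let $\phi$ be its $Q$-power Frobenius endomorphism.
\begin{itemize}
\item[(A)] Let $\mc V$ be a vector bundle on $\mc X_1$ which is a $\mc D$-module. Let $\mc V^{(n)}$ be the subsheaf killed by the $\partial^{[j]}$ with $0<j<Q^n$, on which functions act through their $Q^n$-th powers. Then $\mc V^{(n)}$ is a vector bundle and $\phi^*\mc V^{(n+1)}\cong\mc V^{(n)}$. This is iterated Cartier descent \cite[thm 1.3]{Gie}.
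\item[(B)] There are only finitely many isomorphism classes of semistable bundles of given rank and degree on $\mc X_1$. Indeed, they are quotients of one fixed bundle, so they give $\kappa$-points of a Quot scheme of finite type.
\end{itemize}

\section{Connections with bounded solutions}\label{sec:bounded}
This section contains the core of the argument. We keep the notation just introduced. The completion of $\mc X$ along a section $x\in\mc X(\oo)$ has coordinate ring $\oo[[t]]$, and the fraction field $\mc B$ of this ring contains the function field of $\mc X$. A bundle with connection $E$ on $\mc X_L$ will be called \emph{bounded} if, for some $x$, the space $E\otimes\mc B$ has a basis of horizontal vectors. It will be called \emph{integral} if it extends to a vector bundle $\mc E$ on $\mc X$ which is stable under $\mc D$.

The dual of a bounded connection is bounded. By the Leibniz rule, tensor products and exterior powers of integral connections are integral.

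\begin{lem}\label{lem:lattice}
A bounded connection is integral.
\end{lem}
\begin{proof}
Let $\mc R$ be the localization of $\oo[[t]]$ at the prime ideal $(\varpi)$. Its intersection $\mc R_0$ with the function field is the local ring of $\mc X$ at the generic point of $\mc X_1$.

Let $z$ be an \'etale coordinate on an open set meeting $\mc X_1$, so that $z\in\mc R$ and $dz/dt\in\mc R^\times$. The Taylor homomorphism $f\mapsto f(t+\epsilon)$ maps $\oo[[t]]$, and hence $\mc R$, into $\mc R[[\epsilon]]$. If $\delta=z(t+\epsilon)-z(t)$, then $\mc R[[\epsilon]]=\mc R[[\delta]]$ and
$$f(t+\epsilon)=\sum_{j\geq0}(\partial^{[j]}f)\,\delta^j.$$
So the divided derivatives with respect to $z$ preserve $\mc R$.

Let $V$ be the space of rational sections of $E$, let $y_1,\dots,y_m$ be a horizontal basis of $E\otimes\mc B$, and put
$$\Lambda=V\cap(\mc Ry_1+\cdots+\mc Ry_m).$$
Comparing the $y_i$ with a basis of $V$ shows that $\Lambda$ is an $\mc R_0$-lattice in $V$. Since $\partial^{[j]}\sum f_iy_i=\sum(\partial^{[j]}f_i)y_i$, it is stable under the $\partial^{[j]}$.

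Extend $E$ to $\mc X$ by setting $\mc E(U)=E(U_L)\cap\Lambda$ whenever $U$ meets $\mc X_1$. This sheaf is quasi-coherent and stable under $\mc D$. If such a $U$ is affine with ring $A$, embed $E(U_L)$ in some $A[1/\varpi]^b$. Since $A[1/\varpi]\cap\mc R_0=A$, the module $\mc E(U)$ lies in $\varpi^{-a}A^b$ for some $a$, so $\mc E$ is coherent. The reduction $\mc E_1$ embeds in $\Lambda/\varpi\Lambda$. It is thus torsion free, and so locally free, on the smooth curve $\mc X_1$. As $\mc E$ has no $\varpi$-torsion, it is locally free.
\end{proof}

The finiteness of the residue field enters in the next step.
\begin{prop}\label{prop:charp}
Let $\mc V$ be a vector bundle on $\mc X_1$ which is a $\mc D$-module. Then $\mc V$ is semistable of degree zero, and all its global sections are constant.
\end{prop}
\begin{proof}
By (A) we have $\deg\mc V=Q^n\deg\mc V^{(n)}$ for all $n$, so all these degrees vanish. A subsheaf of $\mc V^{(n)}$ of positive degree pulls back to a subsheaf of $\mc V$ of degree at least $Q^n$. The degrees of subsheaves of $\mc V$ are bounded above, so $\mc V^{(n)}$ is semistable for large $n$.

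By (B) there is an $a$ such that $\mc V^{(a)}\cong\mc V^{(a+n)}$ for infinitely many $n$. Pulling back by $\phi^a$ gives $\mc V\cong\mc V^{(n)}$ for these $n$. Hence $\mc V$ is semistable. Moreover, for these $n$ the inclusion $H^0(\mc V^{(n)})\subseteq H^0(\mc V)$ is between finite sets of the same size, so it is an equality. Every global section is therefore killed by $\partial^{[j]}$ for $0<j<Q^n$, with $n$ arbitrarily large.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\mc E$ be a $\mc D$-stable vector bundle on $\mc X$. Then for each $n\geq1$, all global sections of $\mc E_n$ are constant.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=1$ being proposition \ref{prop:charp}. Let $n\geq2$ and $s\in H^0(\mc E_n)$. The image of $s$ in $\mc E_{n-1}$ is constant, so the map
$$\mc E_n\oplus\mc O_{\mc X_n}\to\mc E_{n-1},\qquad(e,f)\mapsto e-fs$$
is $\mc D$-linear. Its kernel $\mc K$ is therefore a $\mc D$-module. As a coherent sheaf,
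$$\mc K=(\varpi^{n-1}\mc E_n,0)\oplus\mc O_{\mc X_n}\cdot(s,1).$$
Hence $\varpi\mc K=\varpi\mc O_{\mc X_n}\cdot(s,1)$, and $\mc K/\varpi\mc K\cong\mc E_1\oplus\mc O_{\mc X_1}$ is a vector bundle on $\mc X_1$. We apply proposition \ref{prop:charp} to its global section $(s,1)$. For $j\geq1$ this gives
$$(\partial^{[j]}s,0)\in\varpi\mc O_{\mc X_n}\cdot(s,1).$$
A multiple of $(s,1)$ whose second coordinate vanishes is zero, so $\partial^{[j]}s=0$.
\end{proof}

\begin{prop}\label{prop:max}
Let $E$ be an integral connection on $\mc X_L$. Then every global section of $E$ is horizontal. Every subbundle of $E$ has degree at most zero, and those of degree zero are preserved by the connection.
\end{prop}
\begin{proof}
After multiplication by a power of $\varpi$, a global section of $E$ extends to $\mc E$. By proposition \ref{prop:lift} its derivative is divisible by every power of $\varpi$, so it is zero.

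Now let $E'\subseteq E$ be a subbundle of rank $r\geq1$ and nonnegative degree. It is preserved by the connection if and only if $\bigwedge^rE'\subseteq\bigwedge^rE$ is, so we may assume $r=1$. Let $\mc L\subseteq\mc E$ consist of the sections lying generically in $E'$. Then $\mc L_1$ embeds in $\mc E_1$, so $\mc L$ is a line bundle, and $\deg\mc L_1=\deg E'\geq0$. By proposition \ref{prop:charp} the saturation of $\mc L_1$ in $\mc E_1$ has degree at most zero. Hence $\deg E'=0$ and $\mc L_1$ is saturated, so that $\mc L$ is locally a direct summand of $\mc E$.

Fix $n$. The group of line bundles of degree zero on $\mc X_n$ is finite: this is so for $n=1$, and the kernel of $\Pic\mc X_{n+1}\to\Pic\mc X_n$ is a quotient of $H^1(\mc X_1,\mc O)$. Thus some power $\mc L_n^{\otimes a}$, with $a\geq1$, has a global generator $s$. By proposition \ref{prop:lift}, $s$ is a constant section of $\mc E_n^{\otimes a}$. Locally $s=fe^{\otimes a}$, where $e$ generates $\mc L$ and $f$ is a unit. In the equation $\partial^{[1]}s=0$, project the first tensor factor to $\mc E_n/\mc L_n$. Only one term survives, and we obtain
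$$f\,\overline{\partial^{[1]}e}\otimes e^{\otimes(a-1)}=0.$$
So $\partial^{[1]}e\in\mc L+\varpi^n\mc E$. Since $n$ is arbitrary, $\partial^{[1]}e\in\mc L$.
\end{proof}

We now return to the complex numbers. Let $X$ be a smooth projective curve over a number field, with a fixed smooth projective model at $v$. Call a connection on $X_\C$ \emph{$v$-bounded} if it has a model over a number field $K$ which is bounded over the completion $K_v$. This property survives enlarging $K$.

\begin{cor}\label{cor:max}
Let $W$ be a tensor product of $v$-bounded connections on $X_\C$ and their duals. Then every holomorphic section of $W$ is horizontal, $W$ is semistable of degree zero, and every subbundle of degree zero is preserved by the connection. In particular, every bundle map between $v$-bounded connections is horizontal.
\end{cor}
\begin{proof}
By lemma \ref{lem:lattice}, $W$ has a model $W_K$ which is integral over $K_v$, so proposition \ref{prop:max} applies. Since $H^0(W)=H^0(W_K)\otimes_K\C$, the assertions about sections and maps follow. A bundle with connection has degree zero. The subbundles of given rank and degree are the complex points of a scheme of finite type over $\Qb$, in which those preserved by the connection form a closed subset. Its $\Qb$-points are dense, and proposition \ref{prop:max} applies to each of them after enlarging $K$.
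\end{proof}

For instance, the trivial connection is bounded. So if $A\neq0$ is any matrix of regular differentials on $X$, the system $dY=AY$ fails to be $v$-bounded at every place of good reduction.

\section{Proof of main theorems}\label{sec:main}
For $N\geq3$, the curve $X(N)$ has a smooth projective model over $\Z[1/N,e^{2\pi i/N}]$ with geometrically connected fibers, and $t=q^{1/N}$ is a formal parameter along the cusp $\infty$. Its function field over a number field $K\ni e^{2\pi i/N}$ consists of the modular functions of level $N$ with expansion in $K((t))$ \cite{KM}.

\begin{lem}\label{lem:modular}
If $v\nmid N$ and $\rho$ is $v$-bounded, then the connection $E_\rho$ is $v$-bounded.
\end{lem}
\begin{proof}
After conjugating $\rho$, let $F\in\HH(k,\rho)$ have independent components, with coefficients in $K\ni e^{2\pi i/N}$ which are bounded at $v$. Let $h$ be a nonzero Eisenstein series of weight one and level $N$, with coefficients in $K$ and bounded denominators. Then $H=F/h^k$ is a meromorphic section of $E_\rho$. The matrix
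$$\mathbf H=\left(H,\frac{dH}{dj},\dots,\frac{d^{m-1}H}{dj^{m-1}}\right)$$
has nonzero determinant, so its columns are a meromorphic frame. The entries of $\mathbf H^{-1}d\mathbf H/dj$ are modular functions of level $N$ with coefficients in $K$. By lemma \ref{lem:descent}, the connection and frame descend to a number field.

In this frame, the horizontal sections at $\infty$ are the columns of $\mathbf H^{-1}$. The series $j$, $h$ and the components of $F$ all lie in $\mc B$, which is a field stable under $d/dt$. Hence $\mathbf H^{-1}$ has entries in $\mc B$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $\sigma$ be any tensor product of copies of $\rho$, $\rho'$ and their duals. By \eqr{sections}, lemma \ref{lem:modular} and corollary \ref{cor:max},
\begin{equation}\label{eq:constant}
\text{every element of $\HH(0,\sigma)$ is constant.}
\end{equation}
Together with lemma \ref{lem:maps}, this proves (2).

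We prove (1) for each such $\sigma$. If $0\neq F\in\HH(k,\sigma)$ and $\ord F\geq k/12$, then $\Delta^{-k}F^{\otimes12}$ lies in $\HH(0,\sigma^{\otimes12})$, and so is constant. Hence $(f/\eta^{2k})^{12}$ is constant for each component $f$ of $F$. It follows that $F/\eta^{2k}$ is constant and $\ord F=k/12$.

By (2), any two $v$-bounded members of an accessory family are equivalent. Finally, two counterexamples to conjecture \ref{conj:vvmf} would both be $v$-bounded for every $v$ of sufficiently large residue characteristic.
\end{proof}

Applied to $(u,1)^t$, part (1) shows that Fricke's integral is unbounded at every prime $p\geq5$.

\begin{proof}[Proof of theorem \ref{thm:curves}]
Consider a connection whose solutions are almost bounded with respect to a rational parameter $t$ at a point $x$. Away from finitely many primes, a fixed model of $X$ is smooth and $t$ is a parameter along the section $x$. So the connection is $v$-bounded away from finitely many primes. Any two almost bounded connections are thus $v$-bounded for a common $v$, and by corollary \ref{cor:max} every bundle map between them is horizontal. Applying this to the identity of $E$ proves the first assertion.

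Now suppose that $\nabla$ is an almost bounded connection on $E$. A fundamental matrix of solutions can be reduced modulo almost every prime, so almost all its $p$-curvatures vanish. Case (1) cannot occur, by corollary \ref{cor:max}.

In case (2), the pullback of $\nabla$ to the cover is again $v$-bounded away from finitely many primes, because there the cover induces an isomorphism of the completions $\oo[[t]]$. By corollary \ref{cor:max} it preserves the given flag of subbundles of degree zero. So $\nabla$ has virtually solvable monodromy. Such a connection has finite monodromy when almost all its $p$-curvatures vanish \cite{Andre,Bost}.

In case (3), let $\bb V$ be the rigid local system, defined on the complement of the branch points. The Galois group acts on $E$. For each of its elements $g$, the connection $g^*\nabla$ is almost bounded, so the isomorphism $g^*E\to E$ is horizontal. Thus $\nabla$ descends to a local system $\bb V'$. Its local monodromy at a branch point is determined by the action of inertia on a fiber of $E$, so it agrees with that of $\bb V$. Rigidity means precisely that this forces $\bb V'\cong\bb V$. The vanishing of almost all $p$-curvatures is unaffected by finite covers, and for an irreducible rigid local system it implies finite monodromy \cite[ch 9]{Katz96}.
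\end{proof}

\begin{proof}[Proof of theorem \ref{thm:monic}]
The solution space of \eqr{monic} is invariant under $\G$ in weight $k$, so $F\in\HH(k,\rho)$ for a representation with $\rho(T)=e^{2\pi iR}$, $R=\diag(r_i)$. The matrix
$$\mathbf F=(F,D_kF,\dots,D_k^{m-1}F)$$
is invertible throughout $\h$, since its determinant is a nonzero multiple of the Wronskian of an equation without singularities there. As in \cite[sec 4]{Marks}, we have
\begin{equation}\label{eq:lead}
\mathbf F=q^R(A+O(q)),\qquad A_{ij}=\prod_{l=0}^{j-2}\left(r_i-\frac{k+2l}{12}\right),
\end{equation}
and $A$ is invertible because it reduces to a Vandermonde matrix.

Suppose that $F$ is bounded at some $v\nmid N$, and that $m\geq2$. Since $F$ is not constant, theorem \ref{thm:main}(1) gives $k\geq1$. Now multiply the last row of $\mathbf F^{-1}=(A^{-1}+O(q))q^{-R}$ by $\Delta$ and transpose it. The result is a nonzero form for $\rho^\vee$, of weight $14-k-2m$ and of positive order. Part (1) of theorem \ref{thm:main} was proved for $\rho^\vee$ too, so $14-k-2m>0$. Hence $m\leq6$, and $m=6$ forces $k=1$. This proves (1).

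For (2), let $F$ and $\widetilde F$ come from two equations with the same $r_i$, both bounded at $v$. By \eqr{lead},
$$\widetilde{\mathbf F}\mathbf F^{-1}=q^R(I+O(q))q^{-R},$$
and this tends to $I$ at $i\infty$ because $|r_i-r_j|<1$. It is therefore a holomorphic form of weight zero, and equals $I$ by \eqr{constant}. So $\widetilde F=F$ and the equations agree. Uniqueness in the almost bounded case follows by choosing a common $v$. The Galois conjugates of an almost bounded equation are almost bounded and have the same indicial roots, so the equation is defined over $\Q$.
\end{proof}

The exception in (2) cannot be removed by considering one prime. To see this, let $f_1,f_2$ be the functions
$$j^{-r}\,{}_2F_1\left(r,r+\tfrac13;2r+\tfrac56;1728/j\right),\qquad r=-\tfrac1{132},\ \tfrac{23}{132},$$
which solve a monic equation of order two and weight zero \cite{FM}. Counting multiples of $p^l$ in the Pochhammer symbols shows that they are $p$-integral for all $p\equiv1\pmod{132}$. The same is then true of the products $\eta^2f_1^{5-i}f_2^i$, $0\leq i\leq5$. These solve an equation \eqr{monic} with $m=6$, $k=1$ and indicial roots $(1+4i)/22$.

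The same argument bears on accessory parameters in their classical setting.
\begin{cor}
Fix finitely many points of $\bb P^1(\Qb)$, and at each of them fix $m$ distinct rational exponents, any two of which differ by less than $1$. Among the Fuchsian equations of order $m$ over $\Qb$ with exactly these singular points and exponents, at most one has a basis of almost bounded solutions at an ordinary point.
\end{cor}
\begin{proof}
Take two such equations. Choose a cover $X\to\bb P^1$ over $\Qb$ whose ramification indices above the singular points clear the denominators of the exponents. On $X$ all solutions are locally meromorphic, so the equations define connections without poles. They descend to a number field by lemma \ref{lem:descent}, and are $v$-bounded away from finitely many primes.

Let $W=(y,y',\dots,y^{(m-1)})$, where $y$ is a column of independent solutions of the first equation, and define $\widetilde W$ likewise. The matrix $\widetilde WW^{-1}$ does not depend on the derivation used, since changing it multiplies $W$ and $\widetilde W$ on the right by the same matrix. It is holomorphic at ordinary points. At a singular point with parameter $z$ and exponent matrix $R$, use $z\,d/dz$ and the normalized Frobenius solutions. As above we get $\widetilde WW^{-1}=z^R(I+O(z))z^{-R}$, which is bounded. So $\widetilde WW^{-1}$ defines a bundle map on $X$, and is constant by corollary \ref{cor:max}. The equations therefore have the same solutions.
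\end{proof}

\section{Finite image representations}\label{sec:finite}
If an accessory family contains a representation with finite image, then that representation is the one exception allowed by theorem \ref{thm:main}. We first describe the families explicitly.

Let $\mc S(\rho)$ be the space of forms in $\HH(2,\End\rho)$ which vanish at $i\infty$. For $\Theta\in\mc S(\rho)$, let $\Phi_\Theta$ be the solution of
$$\frac{d\Phi}{d\tau}=\Phi\,\Theta,\qquad\Phi(i\infty)=I.$$
It is holomorphic and invertible on $\h$, and is a power series in $q^{1/N}$. Since $\Phi_\Theta(\gamma\tau)\rho(\gamma)$ solves the same differential equation, there is a representation $\rho_\Theta$ with
$$\Phi_\Theta(\gamma\tau)\rho(\gamma)=\rho_\Theta(\gamma)\Phi_\Theta(\tau),\qquad\rho_\Theta(T)=\rho(T).$$
Multiplication by $\Phi_\Theta$ shows that $\rho_\Theta$ lies in the family of $\rho$. Conversely, by lemma \ref{lem:maps} any member of the family is related to $\rho$ by a matrix $\Phi$ such that $\Phi$ and $\Phi^{-1}$ are holomorphic forms of weight zero. That member is equivalent to $\rho_\Theta$ with $\Theta=\Phi^{-1}d\Phi/d\tau$.

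\begin{prop}\label{prop:family}
Suppose $\rho$ is irreducible and $v$-bounded for some $v\nmid N$. Then the $\rho_\Theta$ are irreducible and pairwise inequivalent, and $\dim\mc S(\rho)=d(\rho)$.
\end{prop}
\begin{proof}
A subspace invariant under $\rho_\Theta$ gives a $G$-stable subbundle of degree zero in $E_{\rho_\Theta}$, hence in $E_\rho$. By corollary \ref{cor:max} it comes from a subspace invariant under $\rho$. So $\rho_\Theta$ is irreducible.

By \eqr{constant} and Schur's lemma, $\HH(0,\End\rho)$ consists of the scalars. If $U$ is an equivalence from $\rho_{\Theta_1}$ to $\rho_{\Theta_2}$, then $\Phi_{\Theta_2}^{-1}U\Phi_{\Theta_1}$ lies in this space. Differentiating gives $\Theta_1=\Theta_2$.

Put $W=\End E_\rho$, and let $W_0$ be its $G$-invariant direct image on $X(1)=\bb P^1$. This has rank $m^2$, since $\rho(-I)$ is scalar. By Serre duality, $\mc S(\rho)=H^0(W\otimes\Omega^1)^G$ is dual to $H^1(W_0)$. As $\deg W=0$, the degree of $W_0$ is minus the sum of the exponents, taken in $[0,1)$, of the inertia groups acting on $W$ over the three branch points. The eigenvalues of $\gamma=S,ST,T$ on $\End\rho$ are stable under inversion, so $\gamma$ contributes $\frac12(m^2-z_\gamma)$ to this sum. Since $h^0(W_0)=1$, the Riemann--Roch theorem gives
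$$h^1(W_0)=1-m^2+\tfrac12(3m^2-z_S-z_{ST}-z_T)=d(\rho),$$
as claimed.
\end{proof}

\begin{cor}
Let $\rho$ be irreducible with finite image. There is an integer $M$ such that, for every nonzero $\Theta\in\mc S(\rho)$, the representation $\rho_\Theta$ has infinite image and is not $v$-bounded at any finite place $v\nmid M$. If $\ker\rho\supseteq\G(N)$, then one may take $M=N$. In particular, conjecture \ref{conj:vvmf} holds throughout the family of $\rho$.
\end{cor}
\begin{proof}
The curve attached to $\ker\rho$ is defined over $\Qb$, together with its automorphisms over $X(1)$. So a conjugate of $\rho$ admits a nonzero form with algebraic coefficients, and by Eisenstein's theorem this form is almost bounded. Choose a multiple $M$ of $N$ such that it is bounded at all $v\nmid M$. In the congruence case its denominators are bounded, so $M=N$ will do.

By theorem \ref{thm:main} and proposition \ref{prop:family}, no $\rho_\Theta$ with $\Theta\neq0$ is $v$-bounded at such a place. If its image were finite, the previous paragraph would make it $v$-bounded away from finitely many primes, a contradiction.
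\end{proof}

For example, let $\ell\geq7$ be prime and let $\rho$ be the Steinberg representation of $SL_2(\Z/\ell\Z)$. Here $m=\ell$, $z_S=(\ell^2+1)/2$, $z_{ST}=(\ell^2+2)/3$ and $z_T=\ell$, so that
$$d(\rho)=\frac{(\ell-1)(\ell-5)}{12}.$$
We obtain an affine space of this dimension consisting of inequivalent irreducible representations. At its origin there are forms with bounded denominators. At every other point, each nonzero form with coefficients in a number field has unbounded denominators at every prime different from $\ell$.

\end{document}
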